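\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\Rinf}{\mR_\infty}

\title{\textbf{Adversarial Network Coding Beyond the Singleton Bound}}
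\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized network Singleton bound of Ravagnani and Kschischang is the standard upper bound for multi-source networks whose adversaries are confined to prescribed sets of edges. A new porting lemma is proved, which turns such a network into an error-free coding problem with additional receivers. For one adversary of error power $t$, it improves the Singleton bound by a factor arbitrarily close to $2t+1$. A coding scheme for arbitrary networks shows that no bound can improve it by more. For several adversaries acting in a fixed order, the optimal factor is $\prod_\ell(2t_\ell+1)$. The factor is unbounded even with one source and one adversary. It is also shown that the Singleton bound, as originally stated, can fail on cuts that are not antichains, and its largest possible violation is determined. The results allow erasures, and they cover the one-shot, zero-error and compound zero-error capacity regions.
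\end{abstract}

\section{Introduction}

In this paper we study networks with several sources and terminals, in which adversaries corrupt or erase the symbols on prescribed sets of edges. We give a new method for bounding the capacity regions of such networks from above. Matching constructions show that it improves the known bound by the largest possible factor.

Network error correction goes back to Yeung and Cai~\cite{YC}, who proved that a Singleton-type bound is tight when there is one source and every edge is vulnerable. The corresponding multi-source problem was solved in~\cite{MANIAC}. Ravagnani and Kschischang~\cite{RK} then considered several adversaries, each with its own edges and its own error and erasure powers. By porting bounds for point-to-point channels across a cut, they derived a Singleton-type bound for three kinds of capacity region~\cite[Sections 6 and 7.2]{RK}. They left the determination of these regions open. Their bound is still quoted as the state of the art~\cite[Theorem 2.9]{HKKR}.

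Restricted adversaries are known to be difficult. Kosut, Tong and Tse~\cite[Section X]{KTT} found a network in which the cut-set bound is not tight. Huang, Langberg and Kliewer~\cite{HLK} reduced multiple-unicast network coding to the correction of one error on a prescribed set of edges. In the related model with unequal link capacities, Kim, Ho, Effros and Avestimehr~\cite{KHEA} showed that feedback across a cut can raise the capacity.

Within the framework of~\cite{RK}, the Diamond Network misses the Singleton bound~\cite{BR}. This led to the Double-Cut-Set Bound and to the study of two-level networks~\cite{BKR,Kurz,CMRS,HKKR}. For the Diamond Network, and for the family solved in~\cite{HKKR}, the gap vanishes as the alphabet grows. To our knowledge, the largest possible gap has not been determined before.

Let $\mS$ be the region cut out by the Singleton inequalities, and let $b$ be the least positive right-hand side among them. Let $\Rinf$ be the common limit of the three capacity regions for large alphabets. For one adversary of error power $t$ and any erasure power $e$, we prove that every network satisfies
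\begin{equation}\label{intro}
\frac{b}{b+2t}\,\mS\ \subseteq\ \Rinf\ \subseteq\ \frac{b+t}{b}\,\mS ,
\end{equation}
and that both constants are optimal for all $t$, $e$ and $b$. Optimality on the left comes from a new upper bound, which is smaller than the Singleton bound by a factor approaching $1+2t/b$. Optimality on the right means that the inclusion $\Rinf\subseteq\mS$ claimed in~\cite{RK} needs a hypothesis on the cuts.

In Section~\ref{secnet} we fix the model and state the main result, Theorem~\ref{main}, which extends~\eqref{intro} to several adversaries. The method is in Section~\ref{secport}. There we show that a code that resists the adversaries must also serve certain virtual receivers in the absence of errors. In Section~\ref{secupper} we derive from this a cut-set bound that is valid for every cut, and an interference bound that involves many cuts at once.

Section~\ref{secconstr} contains the coding scheme. In Section~\ref{secsharp} we prove that the constants are optimal. We also show that the Singleton bound can be too large by a factor of order $\log t$ with a single source and a single adversary. Section~\ref{secconcl} lists what remains open.

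\section{Networks, Adversaries, and Capacity Regions}\label{secnet}

We use the model of~\cite{RK}, phrased in terms of the symbols delivered on the edges.

\subsection{Networks and Codes}

\begin{definition}
A \textbf{network} is a finite directed acyclic multigraph with edge set $\mE$, together with disjoint non-empty sets of \textbf{sources} $\bS=\{S_1,\dots,S_N\}$ and of \textbf{terminals}. No edge enters a source or leaves a terminal. Every source has a path to every terminal, and every other vertex lies on such a path.

An \textbf{adversarial network} also specifies disjoint sets $\mU_1,\dots,\mU_L\subseteq\mE$, \textbf{error powers} $\bm t=(t_1,\dots,t_L)$ and \textbf{erasure powers} $\bm e=(e_1,\dots,e_L)$. The edges in $\bigcup_\ell\mU_\ell$ are \textbf{vulnerable}, and the others are \textbf{safe}.
\end{definition}

\begin{notation}
We put $[n]=\{1,\dots,n\}$, $I=[N]$ and $\tau=\sum_\ell t_\ell$. For $J\subseteq I$ we write $\bS_J=\{S_i:i\in J\}$ and $\alpha(J)=\sum_{i\in J}\alpha_i$.

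A path is a non-empty sequence of consecutive edges. An edge $f$ \textbf{precedes} $g\ne f$, written $f\prec g$, if some path begins with $f$ and ends with $g$. Let $X$ be a set of sources and edges. A path \textbf{starts in} $X$ if its first edge belongs to $X$ or leaves a source in $X$. An edge set $C$ \textbf{separates} $X$ from an edge set $K$ if it meets every path that starts in $X$ and ends with an edge of $K$. Separating from a terminal $T$ means separating from its set $\inn(T)$ of incoming edges.
\end{notation}

Let $\mA$ be a finite alphabet with $|\mA|\ge2$, and let $\hat\mA=\mA\cup\{\star\}$, where $\star$ marks an erasure. Entropies and rates are taken in base $|\mA|$.

\begin{definition}
A \textbf{code} consists of non-empty sets $\mC_i\subseteq\mA^{\out(S_i)}$ and of a function $\mF_V:\hat\mA^{\inn(V)}\to\mA^{\out(V)}$ for each intermediate vertex $V$. Its \textbf{rate} is $(\log|\mC_i|)_{i\in I}$.

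Let $x\in\prod_i\mC_i$ and $y\in\hat\mA^{\mE}$. The symbol \textbf{sent} on an edge $f$ is the corresponding entry of $x$ if $f$ leaves a source, and of $\mF_V(y_{\inn(V)})$ if $f$ leaves $V$. The edge is \textbf{intact} if $y_f$ is the symbol sent, \textbf{erased} if $y_f=\star$, and \textbf{corrupted} otherwise. We call $y$ a \textbf{run} of $x$ if all safe edges are intact and each $\mU_\ell$ has at most $t_\ell$ corrupted and at most $e_\ell$ erased edges.

The code is \textbf{good} if runs of distinct $x,x'$ never agree on $\inn(T)$, for any terminal $T$.
\end{definition}

\subsection{Capacity Regions}

The \textbf{one-shot region} $\mR_1(\mA)$ is the set of rates of good codes. For the \textbf{zero-error region} $\overline{\mR_0}(\mA)$, the network is used $n$ times, possibly with different vertex functions. One takes $\mC_i\subseteq(\mA^{\out(S_i)})^n$, divides the rates by $n$, and takes the closure over all $n$. The \textbf{compound zero-error region} $\overline{\mR_{0,\rm cp}}(\mA)$ is defined in the same way, except that in all $n$ uses the attacked edges of $\mU_\ell$ must lie in one set of size at most $t_\ell+e_\ell$.

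\begin{definition}
The region $\Rinf$ is the closure of the union of the sets $\mR_1(\mA)$ over all alphabets.
\end{definition}

The next result shows that an upper bound on $\Rinf$ applies to all three regions over every alphabet, and that a lower bound applies to all three over large alphabets.

\begin{proposition}
For every alphabet, $\mR_1(\mA)\subseteq\overline{\mR_0}(\mA)\subseteq\overline{\mR_{0,\rm cp}}(\mA)\subseteq\Rinf$. For every $\alpha\in\Rinf$, the distance from $\alpha$ to $\mR_1(\mathcal B)$ tends to $0$ as $|\mathcal B|\to\infty$.
\end{proposition}

\begin{proof}
The first two inclusions follow from the definitions. A scheme for $n$ uses is a one-shot code over $\mA^n$, where an erasure is read as $(\star,\dots,\star)$. Every run of this code is allowed in the compound model, which gives the third inclusion.

Repeating a good code over $\mA$ gives a good code over $\mA^n$ of the same rate. If $|\mathcal B|\ge|\mA|^n$, an injection $\mA^n\to\mathcal B$ and a left inverse turn it into a good code over $\mathcal B$ with the same cardinalities. Now take $n=\lfloor\log_{|\mA|}|\mathcal B|\rfloor$.
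\end{proof}

\subsection{The Singleton Region and the Main Result}

\begin{definition}
For an edge set $C$, let
$$s(C)=|C|-\sum_{\ell=1}^L\min\{2t_\ell+e_\ell,\,|C\cap\mU_\ell|\}.$$
For $\emptyset\ne J\subseteq I$, let $B_J$ be the minimum of $s(C)$ over all terminals $T$ and all $C$ that separate $\bS_J$ from $T$. The \textbf{Singleton region} is
$$\mS=\{\alpha\in\R_{\ge0}^N:\alpha(J)\le B_J\text{ for all }\emptyset\ne J\subseteq I\}.$$
We let $b$ be the least positive value among the $B_J$, with $b=1$ if there is none.
\end{definition}

By Menger's Theorem, $B_J$ is the number of edge-disjoint paths from $\bS_J$ to each terminal that are guaranteed to survive the deletion of at most $2t_\ell+e_\ell$ edges from each $\mU_\ell$.

The bound of~\cite[Section 7.2]{RK} states that all three capacity regions lie in $\mS$. This is not always so, as a small instance of the four-node feedback network of~\cite{KHEA} shows.

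\begin{example}\label{counter}
Take vertices $S,V,V',T$, with two vulnerable edges $f_1,f_2$ from $S$ to $V$. Add two safe edges for each of $S\to V'$, $V\to V'$ and $V\to T$, and one safe edge $g$ from $V'$ to $T$. Let $L=1$, $t_1=1$ and $e_1=0$. The cut $\{f_1,f_2,g\}$ has Singleton value $1$.

Let $|\mA|=2k$. The source sends $(x_1,x_2)\in[k]^2$ to both $V$ and $V'$, and $V$ forwards what it receives to both $V'$ and $T$. The vertex $V'$ sends $(j,x_j)$ on $g$, where $f_j$ is the corrupted edge, and $j=1$ if there is none. The terminal takes $x_j$ from $V'$ and $x_{3-j}$ from $V$. The rate $\log_{2k}k^2$ exceeds $1$ for $k\ge3$ and tends to $2$.
\end{example}

\begin{remark}
The argument of~\cite[Section 6]{RK} computes all symbols on a cut first, and lets the adversary act afterwards. In Example~\ref{counter}, corrupting $f_j$ changes the symbol sent on $g$. The argument is unaffected when the cut is an antichain for $\prec$.
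\end{remark}

With several adversaries, our lower bound depends on how they follow one another along paths.

\begin{definition}
A \textbf{layering} is a partition $\Lambda_1,\dots,\Lambda_h$ of $\bigcup_{t_\ell>0}\mU_\ell$ such that each $\Lambda_m$ lies in a single set $\mU_{\ell(m)}$, and no edge of $\Lambda_{m'}$ precedes an edge of $\Lambda_m$ when $m<m'$. We let $\kappa$ be the minimum of $\prod_{m=1}^h(2t_{\ell(m)}+1)$ over all layerings. The adversaries are \textbf{ordered} if the sets $\mU_\ell$ with $t_\ell>0$, taken in some order, form a layering.
\end{definition}

Layerings always exist, since single edges in topological order form one. The adversaries are ordered, for instance, if only one of them has positive error power, or if the vulnerable edges form an antichain.

\begin{theorem}\label{main}
Every adversarial network has the following properties.
\begin{enumerate}
\item $\Rinf\subseteq(1+\tau/b)\,\mS$.
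\item If $t_\ell=0$ for all $\ell\ge2$, then $(1+2t_1/b)^{-1}\mS\subseteq\Rinf$.
\item $\kappa^{-1}\mS\subseteq\Rinf$. In particular, $\prod_\ell(2t_\ell+1)^{-1}\,\mS\subseteq\Rinf$ if the adversaries are ordered.
\end{enumerate}
The constant in part 1 is optimal for all $\bm t,\bm e,b$. The constant in part 2 is optimal for all $t_1,\bm e,b$. Among networks with ordered adversaries, the constant $\prod_\ell(2t_\ell+1)$ is optimal for all $\bm t,\bm e$.
\end{theorem}

Part 1 is Corollary~\ref{outer}, and parts 2 and 3 are proved in Subsection~\ref{subweights}. Optimality is Corollary~\ref{sharpouter} and Theorem~\ref{grid}.

\section{Porting Bounds for Error-Free Networks}\label{secport}

\subsection{Method Description}

The classical Singleton argument takes two messages that agree on part of a cut, and lets the adversaries hide the difference on the rest of it. We also let them act \emph{upstream} of the cut. There they can imitate the messages of other sources. Since the sources do not cooperate, two runs can then be spliced so that these sources send the same messages in both.

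\begin{notation}
A pair $(D,Z)$ of disjoint sets of vulnerable edges is \textbf{admissible} if
$$|Z\cap\mU_\ell|\le t_\ell\quad\text{and}\quad|(D\cup Z)\cap\mU_\ell|\le t_\ell+e_\ell\qquad\text{for all }\ell.$$
For each $D$, fix a vector in $\hat\mA^D$ with exactly $\min\{e_\ell,|D\cap\mU_\ell|\}$ erasures in each $\mU_\ell$. A \textbf{$(D,Z)$-run} of $x$ is a vector $y\in\hat\mA^\mE$ that equals this fixed vector on $D$, has arbitrary entries from $\mA$ on $Z$, and leaves all other edges intact. If $(D,Z)$ is admissible, every $(D,Z)$-run is a run.
\end{notation}

\begin{definition}
Let $(D,Z_1)$ and $(D,Z_2)$ be admissible, and let $K$ be an edge set disjoint from $D\cup Z_1\cup Z_2$. For $a=1,2$, let $P_a$ be the set of first edges of paths that end in $K$ and whose edges after the first avoid $D\cup Z_a$. Put
$$W_a=Z_a\cap P_a,\qquad I_a=\{i\in I:\text{some edge of }P_a\setminus(D\cup Z_a)\text{ leaves }S_i\}.$$
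Let $\emptyset\ne J\subseteq I$ and let $T$ be a terminal. We call $(K,D,Z_1,Z_2)$ a \textbf{splice} for $(J,T)$ if
$$C=K\cup D\cup(Z_1\setminus W_1)\cup(Z_2\setminus W_2)\quad\text{separates}\quad\bS_J\cup W_1\cup W_2\quad\text{from }T.$$
Its \textbf{side information} is the set $J_0=(I_1\cap I_2)\setminus J$.
\end{definition}

Thus $i\in I_a$ if and only if $S_i$ reaches $K$ by a path that avoids $D\cup Z_a$.

\subsection{Porting Lemma}

\begin{lemma}\label{port}
Fix a good code and a splice $(K,D,Z_1,Z_2)$ for $(J,T)$ with side information $J_0$. For $a=1,2$, let $y^a$ be a $(D,Z_a)$-run of $x^a$. If $y^1_K=y^2_K$ and $x^1_{J_0}=x^2_{J_0}$, then $x^1_J=x^2_J$.
\end{lemma}

\begin{proof}
Define $\tilde x^1,\tilde x^2\in\prod_i\mC_i$ as follows. For $i\in J$, put $\tilde x^a_i=x^a_i$. For $i\notin J$, let both $\tilde x^1_i$ and $\tilde x^2_i$ be $x^1_i$ if $i\in I_1$, and $x^2_i$ otherwise. Since $x^1_{J_0}=x^2_{J_0}$, we have $\tilde x^a_i=x^a_i$ for all $i\in I_a$.

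We build a $(D,Z_a)$-run $u^a$ of $\tilde x^a$, for both values of $a$ together, treating the edges in topological order. Only the entries on $Z_a$ have to be chosen. If $f\in W_a$, put $u^a_f=y^a_f$. If $f\in Z_a\setminus W_a$ for exactly one $a$, copy $u^a_f$ from the other run. If this holds for both $a$, use the same symbol of $\mA$ in both runs. Then $u^1$ and $u^2$ agree on $C\setminus K$.

We claim that $u^a_f=y^a_f$ for all $f\in P_a$. This is clear if $f\in D\cup Z_a$. Any other $f\in P_a$ is intact in both $u^a$ and $y^a$. Its tail is either a source with index in $I_a$, or a vertex whose incoming edges all lie in $P_a$. The claim therefore follows by induction. As $K\subseteq P_1\cap P_2$, we get $u^1_K=y^1_K=y^2_K=u^2_K$. So $u^1$ and $u^2$ agree on all of $C$.

Suppose that they differ on an edge $f$. Then $f\notin C$, so either $f\in W_1\cup W_2$ or $f$ is intact in both runs. In the second case, $f$ leaves a source of $\bS_J$, or the runs differ on an edge entering the tail of $f$. Hence, if the runs differed on $\inn(T)$, tracing back would give a path to $T$ that starts in $\bS_J\cup W_1\cup W_2$ and avoids $C$. There is no such path, so the runs agree on $\inn(T)$. The code is good, and therefore $\tilde x^1=\tilde x^2$.
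\end{proof}

For $D=\emptyset$ the lemma applies in particular to error-free runs. It then says that the code serves a virtual receiver that observes $K$, knows the messages in $J_0$, and demands those in $J$. Every upper bound for the error-free problem with these additional receivers is thus an upper bound for the adversarial network. The lemma also allows arbitrary noise on $Z_1\cap Z_2$, which is useful even with one source.

\begin{example}
Let $t_\ell=1$ and $e_\ell=0$ for all $\ell$. Join $S$ to a vertex $V$ by edges $c_\ell\in\mU_\ell$, for $\ell\in[L]$, and join $V$ to $T$ by one safe edge $g$. Add a chain $S=V_0,V_1,\dots,V_L=T$ with two edges $d_{\ell,1},d_{\ell,2}\in\mU_\ell$ from $V_{\ell-1}$ to $V_\ell$. Cutting the chain at step $j$ uses up both deletions in $\mU_j$ and spares $c_j$, so $\mS=[0,1]$.

For $j\in[L]$, let $Z_a=\{c_\ell:\ell\ne j\}\cup\{d_{j,a}\}$. Then $(\{g\},\emptyset,Z_1,Z_2)$ is a splice. By Lemma~\ref{port}, the map
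$$(z^1,\dots,z^L)\mapsto\mF_V(z^1_{c_1},\dots,z^L_{c_L})$$
on $L$-tuples of codewords determines each $z^j$. Hence $\Rinf\subseteq[0,1/L]$.
\end{example}

\section{Capacity Regions: Upper Bounds}\label{secupper}

\subsection{A Bound for Every Cut}

\begin{definition}
For an edge set $C$, let $\psi(C)$ be the least value of $|K|$ over all partitions $C=K\sqcup D\sqcup Z_1\sqcup Z_2$ such that $(D,Z_1)$ and $(D,Z_2)$ are admissible and no edge of $Z_1\cup Z_2$ precedes an edge of $K$.
\end{definition}

\begin{theorem}\label{cutset}
If $C$ separates $\bS_J$ from a terminal $T$, then $\alpha(J)\le\psi(C)$ for all $\alpha\in\Rinf$.
\end{theorem}

\begin{proof}
A partition as above has $W_1=W_2=\emptyset$, so it is a splice for $(J,T)$. Fix a good code and the messages outside $J$. By Lemma~\ref{port}, the restriction of the $(D,\emptyset)$-run to $K$ is an injective function of $x_J$, with values in $\mA^K$.
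\end{proof}

\begin{remark}\label{recover}
Always $\psi(C)\ge s(C)$. Equality holds if no vulnerable edge of $C$ precedes another edge of $C$. It also holds if $L=1$ and $C\subseteq\mU_1$, by taking the last edges of $C$ for $Z_1\cup Z_2$. In these cases we recover the bound of~\cite{RK}. The condition on $Z_1\cup Z_2$ is the downstream condition of~\cite[Section III]{KHEA}, and Theorem~\ref{cutset} is the analogue for our model of the cut-set bounds proved there.
\end{remark}

\begin{corollary}\label{outer}
We have $\Rinf\subseteq(1+\tau/b)\,\mS$.
\end{corollary}

\begin{proof}
Let $C$ attain $B_J$. If $B_J=0$, then $C$ splits into sets $D,Z_1,Z_2$ having at most $e_\ell,t_\ell,t_\ell$ edges in each $\mU_\ell$, so $\psi(C)=0$. Otherwise take $Z_1=Z_2=\emptyset$, and put $\min\{t_\ell+e_\ell,|C\cap\mU_\ell|\}$ edges of each $C\cap\mU_\ell$ into $D$. This gives $\psi(C)\le B_J+\tau\le(1+\tau/b)B_J$.
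\end{proof}

\subsection{The Interference Bound}

We now combine many splices. For $p=1$, the next inequality is a sum of bounds $\alpha_i\le|K_i|$ of cut-set type. It becomes stronger when $p$ is small and the sets $M_i$ overlap heavily.

\begin{theorem}\label{interf}
Let $J\subseteq I$ and $0\le p\le1$. Suppose that for each $i\in J$ we are given edge sets $K_i,M_i$ and a non-empty finite family of splices, with the following properties.
\begin{enumerate}
\item $M_i$ separates $\bS$ from $K_i$, and no source other than $S_i$ reaches two different edges of $M_i$.
\item Each member of the family is a splice $(K_i,D,Z_1,Z_2)$ for $\{i\}$ and some terminal, and no edge of $D$ precedes an edge of $K_i$.
\item Each $j\ne i$ belongs to the side information of at most a fraction $p$ of the family.
\end{enumerate}
Then every $\alpha\in\Rinf$ satisfies
$$\alpha(J)\ \le\ p\sum_{i\in J}|K_i|+(1-p)\,\Big|\bigcup_{i\in J}M_i\Big|.$$
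\end{theorem}

\begin{proof}
Fix a good code of rate $\alpha$. Let the $X_j$ be independent and uniform on the $\mC_j$, and let $Y$ be the error-free run of $X$. Fix $i\in J$ and write $K=K_i$. Put $A_i=I(X_i;Y_K)$ and, for $j\ne i$,
$$\delta_j=I(X_j;Y_K\mid X_i,X_1,\dots,X_{j-1}).$$
By the chain rule, $\sum_{j\ne i}\delta_j=H(Y_K\mid X_i)\le|K|-A_i$.

Take a splice in the family, with side information $J_0$. By property 2, the $(D,\emptyset)$-run agrees with $Y$ on $K$. So Lemma~\ref{port} gives $H(X_i\mid Y_K,X_{J_0})=0$, and hence
$$\alpha_i=I(X_i;Y_K\mid X_{J_0})\le A_i+I(X_{J_0};Y_K\mid X_i)\le A_i+\sum_{j\in J_0}\delta_j .$$
The last step uses the chain rule and independence: conditioning on further messages can only increase the information between $X_j$ and $Y_K$. Averaging over the family and using property 3, we obtain
\begin{equation}\label{avg}
\alpha_i\le A_i+p\,(|K_i|-A_i)=p\,|K_i|+(1-p)A_i .
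\end{equation}

By property 1, $Y_K$ is a function of $Y_{M_i}$, and the variables $Y_f$ with $f\in M_i$ are independent given $X_i$. Therefore
$$A_i\le H(Y_{M_i})-\sum_{f\in M_i}H(Y_f\mid X_i)\le\sum_{f\in M_i}I(X_i;Y_f).$$
Since the messages are independent, $\sum_iI(X_i;Y_f)\le H(Y_f)\le1$ for every edge $f$. Thus $\sum_{i\in J}A_i\le|\bigcup_{i\in J} M_i|$. Now sum~\eqref{avg} over $i\in J$.
\end{proof}

\section{Capacity Regions: Constructions}\label{secconstr}

Our scheme uses only part of each vulnerable edge, so that an error destroys only part of a symbol. Cui, Ho and Kliewer~\cite{CHK} scale down link capacities in a similar way against restricted wiretappers. The coefficients are chosen by the algebraic method of Koetter and M\'edard~\cite{KM}.

\subsection{A Weighted Scheme}

\begin{notation}
An \textbf{attack} is a pair $(E,Z)$ of disjoint sets of vulnerable edges with $|E\cap\mU_\ell|\le e_\ell$ and $|Z\cap\mU_\ell|\le2t_\ell$ for all $\ell$. Fix rational weights $w:\mE\to(0,1]$. Given a terminal $T$, an attack $(E,Z)$ and a possibly empty set $J\subseteq I$, let
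$$\gamma(J)=\min\{w(C):C\subseteq\mE\setminus E,\ C\cup E\text{ separates }\bS_J\cup Z\text{ from }T\}.$$
Note that $\gamma(J)\ge\gamma(\emptyset)$.
\end{notation}

\begin{theorem}\label{weighted}
Let $\alpha\in\R^N_{\ge0}$. If $\alpha(J)\le\gamma(J)-\gamma(\emptyset)$ for all terminals, all attacks and all $J\subseteq I$, then $\alpha\in\Rinf$.
\end{theorem}

\begin{proof}
As $\Rinf$ is closed, we may assume that $\alpha$ is rational. Choose a positive integer $M$ such that all $r_i=M\alpha_i$ and all $Mw(f)$ are integers. Let $\F$ be a large finite field of characteristic $2$.

\emph{The linear code.} Split each edge $f$ into $Mw(f)$ parallel strands, each carrying an element of $\F$. A strand leaving $S_i$ carries a linear combination of the entries of a message $x_i\in\F^{r_i}$. Any other strand carries a linear combination of the strands entering its tail. Erased strands are read as $0$.

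Fix $T$ and $(E,Z)$. Consider the auxiliary system in which the strands of $E$ carry $0$ and those of $Z$ carry free variables $z$. The terminal then receives $Ax+Fz$, for matrices $A$ and $F$ whose entries are polynomials in the coding coefficients. We choose these coefficients so that
\begin{equation}\label{inj}
Ax+Fz=0\quad\Longrightarrow\quad x=0 .
\end{equation}
Let $C$ attain $\gamma(\emptyset)$. When $x=0$, the vector at $T$ is a linear function of the values on $C$. So $\operatorname{rk}F\le M\gamma(\emptyset)$ for all choices of the coefficients. Hence~\eqref{inj} holds as soon as $\operatorname{rk}[A\mid F]\ge r(I)+M\gamma(\emptyset)$.

Delete the strands of $E$ and add a vertex $\sigma$. Make $\sigma$ the tail of all strands of $Z$, and join it to each $S_i$ by $r_i$ arcs. Take a minimum cut between $\sigma$ and $T$, and let $J$ be the set of those $i$ for which some arc from $\sigma$ to $S_i$ is not in the cut. The strands in the cut make up whole edges. Together with $E$, these edges separate $\bS_J\cup Z$ from $T$ in the original network, as one sees by following a path from its last edge in $Z$, if it has one. So the cut has size at least
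$$r(I\setminus J)+M\gamma(J)\ge r(I)+M\gamma(\emptyset).$$
By Menger's Theorem there are that many arc-disjoint paths from $\sigma$ to $T$. Routing along them shows that some minor of $[A\mid F]$ of that size is a non-zero polynomial over $\F_2$. There are finitely many terminals and attacks. For large $\F$, one choice of coefficients therefore gives~\eqref{inj} for all of them.

\emph{Headers.} The terminals do not know which edges are erased, so every edge also carries a header from a finite set $\mH_f$. If $f$ leaves a source, $\mH_f$ is a singleton. If $f$ leaves an intermediate vertex $V$, then $\mH_f=\prod_{g\in\inn(V)}(\mH_g\cup\{\star\})$, and $V$ writes in it the headers and erasure marks that it has read. We use the alphabet $\mH\times\F^M$, where $\mH=\bigcup_f\mH_f$. On an edge $f$, unused coordinates are ignored, and a header outside $\mH_f$ is read as a fixed element of $\mH_f$. Since $\mH$ does not depend on $\F$, the rate tends to $\alpha$ as $|\F|\to\infty$.

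\emph{The code is good.} Consider runs of messages $x^1,x^2$ that agree on $\inn(T)$, with corrupted sets $Z_1,Z_2$ and erased sets $E_1,E_2$. Then $(E,Z)=(E_1\cap E_2,\,Z_1\cup Z_2)$ is an attack. Let $Q$ be the set of first edges of paths to $T$ whose edges after the first avoid $Z\cup E_1\cup E_2$. Going backwards along such a path, we see that the header or erasure mark read on any $f\in Q$ is the same in both runs. In particular, an edge of $Q$ that is erased in one run lies in $E$.

Let $\Delta_f$ be the difference between the field elements read on $f$ in the two runs. Then $\Delta_f=0$ for $f\in E$. An edge $f\in Q\setminus(E\cup Z)$ is intact in both runs, and all edges entering its tail lie in $Q$. By induction, $\Delta$ agrees on $Q$ with the auxiliary system for $x=x^1-x^2$ and $z=\Delta_Z$. Since $\inn(T)\subseteq Q$, we get $A(x^1-x^2)+F\Delta_Z=0$. By~\eqref{inj}, $x^1=x^2$.
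\end{proof}

\begin{remark}
If $L=1$ and $\mU_1=\mE$, the weights $w\equiv1$ and Remark~\ref{recover} give $\Rinf=\mS$. Without erasures, this is the region found in~\cite{MANIAC}.
\end{remark}

\subsection{Choice of the Weights}\label{subweights}

Fix a terminal, an attack $(E,Z)$ and a non-empty set $J$, and let $C$ attain $\gamma(J)$. Since $C\cup E$ separates $\bS_J$ from the terminal,
\begin{equation}\label{del}
B_J\le|C\setminus Z'|\quad\text{for every set $Z'$ of vulnerable edges with }|Z'\cap\mU_\ell|\le2t_\ell\text{ for all }\ell .
\end{equation}
To prove $\theta\mS\subseteq\Rinf$, it suffices by Theorem~\ref{weighted} to find weights with $\gamma(J)-\gamma(\emptyset)\ge\theta B_J$. This is automatic if $B_J=0$, so we assume $B_J\ge b$.

\begin{proof}[Proof of Theorem~\ref{main}, part 2]
Write $t=t_1$ and $\lambda=b/(b+2t)$. Give weight $\lambda$ to the edges of $\mU_1$ and weight $1$ to all others. As $Z\subseteq\mU_1$, we have $\gamma(\emptyset)\le w(Z)\le2t\lambda$. Let $C$ have $u$ edges in $\mU_1$ and $v$ other edges. By~\eqref{del}, $B_J\le v+\max\{0,u-2t\}$.

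If $u\ge2t$, then $\gamma(J)-\gamma(\emptyset)\ge v+\lambda(u-2t)\ge\lambda B_J$. If $u<2t$, then $v\ge B_J$. Since $2t\lambda=(1-\lambda)b\le(1-\lambda)B_J$, we again get $\gamma(J)-\gamma(\emptyset)\ge B_J-2t\lambda\ge\lambda B_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part 3]
Take a layering that attains $\kappa$, and let $\Lambda_{h+1}$ consist of all remaining edges. Put $v_m=\prod_{j<m}(2t_{\ell(j)}+1)$, and give weight $v_m/\kappa$ to the edges of $\Lambda_m$. Let $n_m=|C\cap\Lambda_m|$ and $z_m=|Z\cap\Lambda_m|$, so that $z_{h+1}=0$. By telescoping,
$$\sum_{j<m}z_jv_j\le\sum_{j<m}2t_{\ell(j)}v_j=v_m-1 .$$
Applying~\eqref{del} with $\min\{n_m,z_m\}$ edges from each $C\cap\Lambda_m$ gives $B_J\le\sum_m\max\{0,n_m-z_m\}$. As $B_J>0$, there is a largest $m$ with $n_m>z_m$. Let
$$C'=\Big(Z\cap\bigcup_{j\le m}\Lambda_j\Big)\cup\Big(C\cap\bigcup_{j>m}\Lambda_j\Big).$$
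A path that begins with an edge of $Z$ in a layer above $m$ stays in layers above $m$. Hence $C'\cup E$ separates $Z$ from the terminal, and $\gamma(\emptyset)\le w(C')$. Therefore
\begin{align*}
\kappa\,(\gamma(J)-\gamma(\emptyset))\ \ge\ \sum_{j\le m}(n_j-z_j)v_j\ &\ge\ (n_m-z_m)v_m-(v_m-1)+\sum_{j<m}n_j\\
&\ge\ (n_m-z_m)+\sum_{j<m}n_j\ \ge\ B_J .\qedhere
\end{align*}
\end{proof}

\section{Sharpness of the Bounds}\label{secsharp}

\subsection{Networks with Feedback}

The numbers $s(C)$ and $\psi(C)$ depend only on the partial order on $C$ and on the sets $C\cap\mU_\ell$. No bound based on these data improves Theorem~\ref{cutset}. The scheme below is a version of the guess-and-forward strategy of~\cite{KHEA}.

\begin{proposition}\label{poset}
Fix $\bm t$ and $\bm e$. Let $P$ be a finite non-empty poset with disjoint subsets $\mU_1,\dots,\mU_L$. There is a network with one source and one terminal that has $P$ as a cut, with the given order and vulnerable sets, and for which $\mS=[0,s(P)]$ and $\Rinf=[0,\psi(P)]$.
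\end{proposition}

\begin{proof}
Make each $c\in P$ an edge from a vertex $V_c$ to a vertex $V'_c$. Add bundles of $|P|+1$ safe edges from $S$ to each $V_c$, from each $V'_c$ to $T$, and from $V'_c$ to $V_{c'}$ whenever $c\prec c'$. Every cut contains either $P$ or a whole bundle, so $\mS=[0,s(P)]$. Theorem~\ref{cutset} gives $\Rinf\subseteq[0,\psi(P)]$.

Let $\F$ be a field with $|\F|\ge|P|$, and use the alphabet $\F\times2^P$. The message is a polynomial $x$ over $\F$ of degree less than $\psi(P)$, which the source sends to every $V_c$. Each $V'_c$ reports the symbol or erasure delivered on $c$ through all its bundles. The vertex $V_c$ sends the pair
$$\big(x(\theta_c),\ \{c'\prec c:c'\text{ is corrupted}\}\big),$$
where the $\theta_c\in\F$ are distinct. It can compute this set: it knows $x$ and everything delivered below $c$, so by transitivity it can recompute everything sent below $c$.

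Take runs of $x^1,x^2$ that agree at $T$. They agree on $P$, so they have the same erased set $E$. Let $Z'_1,Z'_2$ be their corrupted sets, and put
$$D=E\cup(Z'_1\cap Z'_2),\qquad Z_a=Z'_a\setminus D,\qquad K=P\setminus(D\cup Z_1\cup Z_2).$$
Both pairs $(D,Z_a)$ are admissible. An edge $c\in K$ is intact in both runs, so $Z'_1$ and $Z'_2$ contain the same elements below $c$. Thus no element of $Z_1\cup Z_2$ precedes $c$, and so $|K|\ge\psi(P)$. The polynomials agree at $\theta_c$ for all $c\in K$, and hence are equal. The rate tends to $\psi(P)$ as $|\F|\to\infty$, and smaller rates are approached by subcodes.
\end{proof}

\begin{corollary}\label{sharpouter}
For all $\bm t$, $\bm e$ and $b\ge1$, there is a network with $\mS=[0,b]$ and $\Rinf=[0,b+\tau]$.
\end{corollary}

\begin{proof}
Let $P$ have $2t_\ell+e_\ell$ minimal elements in each $\mU_\ell$, and $b$ safe elements that lie above all of these. Then $s(P)=b$. The safe elements must lie in $K$, which forces $Z_1=Z_2=\emptyset$. Hence $\psi(P)=b+\tau$.
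\end{proof}

\subsection{Networks with Interference}

\begin{theorem}\label{grid}
Fix $\bm t$, $\bm e$ and $b\ge1$, and assume one of the following.
\begin{enumerate}
\item[(I)] $t_\ell=0$ for all $\ell\ge2$. In this case put $n=b+2t_1$.
\item[(II)] $b=1$. In this case put $n=\prod_\ell(2t_\ell+1)$.
\end{enumerate}
For every $d\ge2$ there is a network with $N=d^n$ sources, ordered adversaries and the given parameters $\bm t,\bm e,b$, such that $(b,\dots,b)\in\mS$, while
$$\alpha(I)\le\Big(\frac bn+\frac n{bd}\Big)\,bN\qquad\text{for all }\alpha\in\Rinf .$$
\end{theorem}

Letting $d\to\infty$ shows that the constants in parts 2 and 3 of Theorem~\ref{main} are optimal as claimed.

\begin{proof}
\emph{A tree.} We use a tree with $n$ leaves, directed towards its root. In case (I) it is a star with all edges in $\mU_1$. In case (II) it has height $L$, and each vertex at height $\ell\ge1$ has $2t_\ell+1$ incoming edges, all in $\mU_\ell$.

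We attach to the tree a family of pairs $(Z_1,Z_2)$. In case (I), for each set of $b$ leaves, split the other $2t_1$ edges evenly between $Z_1$ and $Z_2$. In case (II), for each leaf, follow its path to the root. At the vertex of height $\ell$ on this path, split the $2t_\ell$ other incoming edges evenly between $Z_1$ and $Z_2$.

In both cases $|Z_a\cap\mU_\ell|\le t_\ell$. Moreover, the chosen leaves are the only ones whose path to the root avoids both $Z_1$ and $Z_2$. Each leaf is chosen for a fraction $b/n$ of the pairs.

\emph{The network.} Index the sources by the points $i\in[d]^n$. For each axis-parallel line $\Gamma\subseteq[d]^n$, take a safe edge $m_\Gamma$ from a vertex $V_\Gamma$ to a vertex $V'_\Gamma$, and a safe edge from $S_i$ to $V_\Gamma$ for each $i\in\Gamma$. For each point $i$, add a terminal $T_i$ and the following:
\begin{itemize}
\item a copy of the tree, whose leaves are the $n$ vertices $V'_\Gamma$ with $i\in\Gamma$;
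\item a set $K_i$ of $b$ safe edges from the root of this tree to $T_i$;
\item a set $D_i$ of edges from $S_i$ to $T_i$, consisting of $e_\ell$ edges of $\mU_\ell$ for each $\ell$;
\item $b$ safe edges from $S_j$ to $T_i$, for each $j\ne i$.
\end{itemize}
Along any path the vulnerable edges occur in increasing order of $\ell$, so the adversaries are ordered.

\emph{The Singleton region.} Delete at most $2t_\ell+e_\ell$ edges from each $\mU_\ell$, and suppose that $\delta$ edges of $D_i$ survive. We claim that $b$ edge-disjoint paths from $S_i$ to $T_i$ remain. In case (I), at most $2t_1+\delta$ edges of the $i$-th star are deleted, so at least $b-\delta$ paths pass through it. In case (II) we may assume $\delta=0$. Then the $i$-th tree loses at most $2t_\ell$ edges of each $\mU_\ell$, and we can walk back from its root to a leaf. This proves the claim.

Every other source has $b$ safe edges to $T_i$. Hence $B_J\ge b|J|$ for all $J$. The cut $K_i\cup D_i$ gives $B_{\{i\}}=b$, so $b$ is the least positive value among the $B_J$.

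\emph{The upper bound.} Let $M_i=\{m_\Gamma:i\in\Gamma\}$. This set separates $\bS$ from $K_i$. A point $j\ne i$ lies on at most one line through $i$, so $S_j$ reaches at most one edge of $M_i$.

The set $K_i\cup D_i$ separates $S_i$ and the edges of the $i$-th tree from $T_i$. So for each pair $(Z_1,Z_2)$ in that tree, $(K_i,D_i,Z_1,Z_2)$ is a splice for $(\{i\},T_i)$. A point $j\ne i$ belongs to its side information only if $j$ lies on the line of a chosen leaf. Thus Theorem~\ref{interf} applies with $J=I$ and $p=b/n$. There are $nd^{n-1}$ lines, and we conclude that $\alpha(I)\le(b/n)\,bd^n+nd^{n-1}$.
\end{proof}

\subsection{One Source and One Adversary}

Most work that follows~\cite{RK} assumes $N=L=1$ and no erasures. Even then the Singleton bound is not within a constant factor of the capacity. Here we use the noise allowed by Lemma~\ref{port}, on many scales at once.

\begin{theorem}\label{single}
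Let $h,k\ge1$ and $t\ge k4^h$. There is a network with one source and one adversary, of error power $t$ and erasure power $0$, such that $k\in\mS$ and $\Rinf\subseteq[0,\,h+2k/h]$.

In particular, the Singleton bound can exceed the capacity by a factor of at least $(1/6-o(1))\log_2t$ as $t\to\infty$.
\end{theorem}

\begin{proof}
\emph{The network.} For each word $v\in[2k]^j$ with $1\le j\le h$, take a vertex $V_v$, called a hub of depth $j$, and one safe edge from $S$ to $V_v$. For each $\omega\in[2k]^h$, take a relay $R_\omega$ with a single outgoing edge $g_\omega$, which is safe and ends at a new vertex $R'_\omega$. For each $j$, join the hub of the length-$j$ prefix of $\omega$ to $R_\omega$ by $4^{h-j}$ vulnerable edges. Then $R_\omega$ has $\nu_j=(4^{h-j}-1)/3$ edges from hubs of depth greater than $j$, and $4\nu_j+1$ edges from hubs of depth at least $j$.

For each line $\Gamma\subseteq[2k]^h$ in direction $j$, take a terminal $T_\Gamma$. It has a safe edge from each $R'_\omega$ with $\omega\in\Gamma$, and $2t-4k\nu_j$ direct vulnerable edges from $S$. The $2k$ relays of $\Gamma$ share their hubs of depth less than $j$. Their hubs of depth at least $j$ are all distinct.

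\emph{The Singleton bound.} Delete at most $2t$ vulnerable edges, and suppose that $\delta$ direct edges to $T_\Gamma$ survive. Then at most $4k\nu_j+\delta$ other edges are deleted. So at most $k+\delta$ relays of $\Gamma$ lose all their edges from hubs of depth at least $j$. The other relays give at least $k-\delta$ edge-disjoint paths to $T_\Gamma$. Together with the direct edges, this shows $k\in\mS$.

\emph{The upper bound.} Fix a good code of rate $\alpha$ and a uniform codeword $X$. Let $G_{\omega,j}$ be the tuple of symbols sent to the hubs of the first $j$ prefixes of $\omega$, and let $Y_\omega$ be the error-free symbol on $g_\omega$. Put
$$\iota(\omega,j)=H(Y_\omega\mid G_{\omega,j-1})-H(Y_\omega\mid G_{\omega,j}).$$
By telescoping, $\sum_{j=1}^h\iota(\omega,j)\le H(Y_\omega)\le1$.

Fix a line $\Gamma$ in direction $j$, and let $K=\{g_\omega:\omega\in\Gamma\}$. Let $W$ be the set of the $2k\nu_j$ edges that enter the relays of $\Gamma$ from hubs of depth greater than $j$. Let $Z_1$ consist of $W$ and half of the direct edges to $T_\Gamma$, and $Z_2$ of $W$ and the other half. Then $|Z_a|=t$ and $W_1=W_2=W$, so $(K,\emptyset,Z_1,Z_2)$ is a splice. By Lemma~\ref{port}, the symbols on $K$ determine the codeword, whatever is written on $W$.

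Given $X$, draw independently for each $\omega\in\Gamma$ a codeword $X^\omega$, uniformly among those with the same value of $G_{\omega,j}$ as $X$. On the edges of $W$ entering $R_\omega$, write the symbols they carry in the error-free run of $X^\omega$. The resulting symbol $\tilde Y_\omega$ on $g_\omega$ is the error-free symbol for $X^\omega$. Hence $(G_{\omega,j},\tilde Y_\omega)$ has the same law as $(G_{\omega,j},Y_\omega)$. The tuple $\tilde Y=(\tilde Y_\omega)_{\omega\in\Gamma}$ therefore satisfies
$$H(\tilde Y\mid X)=\sum_{\omega\in\Gamma}H(Y_\omega\mid G_{\omega,j}),\qquad H(\tilde Y)\le(j-1)+\sum_{\omega\in\Gamma}H(Y_\omega\mid G_{\omega,j-1}).$$
The inequality holds because $G_{\omega,j-1}$ is the same tuple of $j-1$ symbols for all $\omega\in\Gamma$. Since $\tilde Y$ determines $X$,
$$\alpha=I(X;\tilde Y)\le h+\sum_{\omega\in\Gamma}\iota(\omega,j).$$
There are $h(2k)^{h-1}$ lines, and each pair $(\omega,j)$ occurs for exactly one of them. Averaging over the lines gives $\alpha\le h+2k/h$.

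For the last statement, take $k=h^2$, with $h$ the largest integer such that $h^24^h\le t$. The ratio is at least $h/3$, and $h=(1/2-o(1))\log_2t$.
\end{proof}

\section{Conclusions}\label{secconcl}

We have replaced the porting of point-to-point bounds across a single cut by a lemma that ports bounds for error-free networks. Combined with a weighted coding scheme, it gives the optimal constants relating the capacity regions to the Singleton region in the following cases:
\begin{itemize}
\item from above, for arbitrary adversaries;
\item from below, for one adversary that makes errors, together with any number of adversaries that only erase;
\item from below, for any number of ordered adversaries.
\end{itemize}

We have not determined the capacity regions of every individual network. By~\cite{HLK}, that task is closely tied to multiple-unicast network coding.

Two narrower questions also remain open. When several error adversaries alternate along paths, our constant $\kappa$ depends on the number of layers, and we do not know whether it can be replaced by a function of $\bm t$ alone. With one source and one adversary, Theorems~\ref{main} and~\ref{single} place the worst ratio of the Singleton bound to the capacity between $(1/6-o(1))\log_2t$ and $2t+1$, and we do not know its true order.

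\end{document}
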